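\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ben}{\operatorname{ben}}
\newcommand{\cn}{\mathcal N}
\newcommand{\veps}{\varepsilon}

\title{The largest prime factor of Landau's function:\\
optimal error term and typical size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P^+(g(n))$ be the largest prime factor of Landau's function.
We show that $P^+(g(n))-\sqrt{\Li^{-1}(n)}$ admits the same bounds as the
error term of the prime number theorem. Under the Riemann hypothesis it is
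$O(n^{1/4}(\log n)^{9/4})$, which was known only if Cramér's conjecture was
also assumed. We also prove, without any hypothesis, that the distance from
$P^+(g(n))$ to the parameter of the neighbouring superchampion number is
typically of exact order $n^{17/240}(\log n)^{209/240}$.
\end{abstract}

\paragraph{Key words:} Landau's function, symmetric group, superchampion
numbers, primes in short intervals.

\paragraph{Mathematics subject classification:} 11N56, 11N05, 11A25, 11J83.

\section{Introduction}

Let $g(n)$ be the largest order of a permutation of $n$ letters, and let
$\ell$ be the additive function with $\ell(p^\alpha)=p^\alpha$ for $p$ prime
and $\alpha\ge1$. Landau \cite{Lan} proved
\begin{equation}\label{landau}
g(n)=\max_{\ell(M)\le n}M\qquad\text{and}\qquad \log g(n)\sim\sqrt{n\log n}.
\end{equation}
Nicolas \cite{Nic} showed that the largest prime factor $P^+(g(n))$ is also
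asymptotic to $\sqrt{n\log n}$. Grantham \cite{Gra} bounded the ratio
$P^+(g(n))/\sqrt{n\log n}$ by $1.328$ for $n\ge5$.

Deléglise and Nicolas \cite{DN} found the maximum of this ratio for $n\ge4$:
it is $1.2654\ldots$, attained at $n=215$. For large $n$ they proved
(cf.\ \cite[Théorème 7.1]{DN}), under the Riemann hypothesis (RH),
\begin{equation}\label{DN1}
P^+(g(n))\le\sqrt{\Li^{-1}(n)}+O\big(n^{3/8}(\log n)^{7/8}\big).
\end{equation}
Assuming in addition Cramér's conjecture $p_{i+1}-p_i\ll\log^2p_i$, they
lowered the error term to $O(n^{1/4}(\log n)^{9/4})$, which matches their lower
bound \cite[Théorème 9.2]{DN}. Their later articles \cite{DNh,DNR} concern the
squarefree analogue of $g(n)$ and the size of $\log g(n)$. We know of no
improvement of \eqref{DN1}.

Our first aim is to remove the loss in \eqref{DN1} entirely. For every regular
function $R(x)\gg\sqrt x$ we prove (Theorem \ref{T1}) that
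\[
\theta(x)=x+O(R(x))\iff
P^+(g(n))=\sqrt{\Li^{-1}(n)}+O\big(R(\sqrt{n\log n}\,)\big).
\]
In particular, RH alone gives
\begin{equation}\label{new}
\Big|P^+(g(n))-\sqrt{\Li^{-1}(n)}\Big|\le
\Big(\frac1{32\pi}+o(1)\Big)n^{1/4}(\log n)^{9/4},
\end{equation}
and a bound of smaller order would improve von Koch's estimate for $\theta$.
A formalized proof of RH, due to Alpöge with Claude, was released in
November 2026 (cf.\ \cite{Ban}). With it, \eqref{new} and all the other results
below are unconditional. We nevertheless indicate each use of RH.

Our second aim is to see what remains once the oscillations of $\theta$ are
removed. For this we compare $P^+(g(n))$ with the parameter $\xi(n)$ of the
superchampion number following $g(n)$ (Definition \ref{defxi}). For all $n$ the
difference obeys the classical bounds for gaps between primes
(Theorem \ref{T2}). For most $n$ it is much smaller: outside a set of
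arbitrarily small upper density (Theorem \ref{T3}),
\begin{equation}\label{typ}
|P^+(g(n))-\xi(n)|\asymp n^{17/240}(\log n)^{209/240}.
\end{equation}

Section \ref{Sprimes} gathers what we need on primes. Section \ref{Ssuper}
recalls the superchampion numbers and the benefit, which Nicolas adapted from
Ramanujan's work (cf.\ \cite{Nic,DNZ}).

The proof of \eqref{DN1} exchanges two prime factors of $g(n)$ for two other
primes. In Section \ref{Slarge} we rebuild all the large prime factors at once.
We omit one distant prime and adjust the value of $\ell$ by exchanges among
neighbouring primes. This configuration appears in the algorithm of Deléglise,
Nicolas and Zimmermann \cite[\S9]{DNZ}. Here the existence of the exchanges is
proved by Schnirelmann's method. The estimates for all $n$ follow in
Section \ref{Sall}.

Sections \ref{Sdio} and \ref{Styp} prove \eqref{typ}. The exponent arises from
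a Diophantine problem attached to the squares, cubes and fourth powers dividing
$g(n)$. Diophantine approximation was used in a similar way for highly composite
numbers in \cite{Nic2}.

Finally, $P^+(g(n))-\log g(n)$ changes sign infinitely often
\cite[Théorème 10.1]{DN}. In Section \ref{Scomp} we find its limiting
distribution under RH. Each sign has positive lower logarithmic density.

\subsection{Notation}
\begin{enumerate}
\item $p,q,Q$ denote primes, $p_i$ is the $i$-th prime, and $\omega(M)$ is the
number of distinct prime factors of $M$.
\item $\pi,\theta,\psi$ are the usual prime counting functions, $\Li$ is the
logarithmic integral, and $S(x)=\sum_{p\le x}p$.
\item We write $P=P^+(g(n))$, and $n$ is always assumed large.
\item $\|u\|$ is the distance from $u$ to $\mathbb Z$. ``Almost all $n$'' means
all $n$ outside a set of natural density $0$.
\end{enumerate}

\subsection{A known estimate of $\log g(n)$}
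Besides \eqref{landau} and $\Li^{-1}(n)\sim n\log n$, we use the following
result of Massias, Nicolas and Robin \cite{MNR}: under RH,
\begin{equation}\label{MNR}
\log g(n)=\sqrt{\Li^{-1}(n)}+O\big((n\log n)^{1/4}\big).
\end{equation}

\section{Results on prime numbers}\label{Sprimes}

\subsection{The error term in the prime number theorem}

\begin{definition}
A positive function $R$ on an interval $[x_0,\infty)$ is \emph{regular} if
$R(x)/\sqrt x$ is nondecreasing and $R(x)/x$ decreases to $0$.
\end{definition}

For such a function, $R(x)\gg\sqrt x$, $R(x')\asymp R(x)$ when $x'\asymp x$,
and $\int_{x_0}^xR(u)\,du/u\le2R(x)$.

\begin{lem}\label{Lpnt}
For regular $R$, the estimates $\theta(x)-x\ll R(x)$ and
$S(x)-\Li(x^2)\ll xR(x)/\log x$ are equivalent. Each holds as soon as it holds
for prime $x$.
\end{lem}

\begin{proof}
We have $d(S(x)-\Li(x^2))=(x/\log x)\,d(\theta(x)-x)$, and integration by parts
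gives both implications. The two differences decrease between consecutive
primes, and their jumps at $p$, namely $\log p$ and $p$, are within the stated
bounds. This proves the last assertion.
\end{proof}

Under RH, Schoenfeld \cite{Sch} proved
\begin{equation}\label{sch}
|\theta(x)-x|\le\frac1{8\pi}\sqrt x\log^2x\qquad(x\ge599).
\end{equation}

\subsection{Primes in short intervals}

\begin{enumerate}
\item For $u\ge0$ and $h\ge2$, the interval $(u,u+h]$ contains $O(h/\log h)$
primes (Brun--Titchmarsh). Uniformly in $a\ge1$, it contains
$O\big(ah/(\varphi(a)\log^2h)\big)$ primes $p$ with $p+a$ prime
(cf.\ \cite[Chapter 3]{MV}).
\item For large $x$, Baker, Harman and Pintz \cite[p.~562]{BHP} proved
\begin{equation}\label{bhp}
\pi(x+x^{0.525})-\pi(x)\ge0.09\,x^{0.525}/\log x.
\end{equation}
Under RH, Cramér \cite{Cra} proved that, for some constant $c>0$,
\begin{equation}\label{cra}
\pi(x+c\sqrt x\log x)-\pi(x)\ge\sqrt x.
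\end{equation}
\item Let $\vartheta>1/20$ be fixed and close enough to $1/20$. By a theorem of
Jia \cite{Jia}, $[v,v+v^\vartheta]$ contains $\gg v^\vartheta/\log v$ primes for
all but $O(Y/\log^3Y)$ integers $v\le Y$.
\item Let $D$ be fixed and $h\asymp Y^{1/14}$. For all but $O(Y/\log^3Y)$
integers $u\le Y$, each reduced class to each modulus $d\le D$ contains
$\gg h/\log Y$ primes of $(u,u+h]$. This is a special case of a theorem of
Koukoulopoulos \cite[Theorem 1.3]{Kou}.
\item For $h=X^{1/5}$, Huxley's density theorem gives (cf.\ \cite[\S1]{Kou})
\begin{equation}\label{hux}
\int_X^{2X}|\theta(u+h)-\theta(u)-h|\,du=o(hX).
\end{equation}
\end{enumerate}

\begin{lem}\label{Ljia}
There is an absolute constant $c_0>0$ such that, for $Y^{1/16}\le h\le Y$, all
but $O(Y/\log^3Y)$ integers $u\le Y$ satisfy $\pi(u+h)-\pi(u)\ge c_0h/\log Y$.
\end{lem}

\begin{proof}
Take $\vartheta<1/16$ in point 3. By double counting, for all but
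$O(Y/\log^3Y)$ values of $u$, at least $h/4$ integers $v\in(u,u+h/2]$ are not
exceptional. For each such $v$, count the primes of
$[v,v+v^\vartheta]\subset(u,u+h]$ with weight $v^{-\vartheta}$. The total is
$\gg h/\log Y$, and each prime receives weight $O(1)$.
\end{proof}

\subsection{Sums of differences of primes}

\begin{definition}
Let $c>0$. A pair $(y,H)$ with $y^{1/15}\le H\le y/2$ is \emph{$c$-admissible}
if each of $I^-=(y-H,y]$ and $I^+=(y,y+H]$ contains at least $cH/\log y$ primes.
\end{definition}

\begin{lem}\label{Ladd}
There is an integer $C=C(c)$ such that, for every $c$-admissible pair with $y$
large, some even integer $d$ with $2\le d\le C$ has the following properties.
\begin{enumerate}
\item Every multiple of $d$ in $[CH,(C+2)H]$ is of the form $\sum_i(Q_i-q_i)$,
with distinct primes $q_i\in I^-$ and distinct primes $Q_i\in I^+$.
\item We have $d\mid Q-q$ for all but at most $2H\log y$ pairs of primes
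$(q,Q)\in I^-\times I^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r(a)$ count the pairs with $Q-q=a$, and let
$\mathcal D=\{a:r(a)\ge\log y\}\subset[1,2H]$. The integer $d=\gcd\mathcal D$
is even and satisfies 2. We have $\sum_{a\in\mathcal D}r(a)\gg H^2/\log^2y$.
The sieve bound and $\sum_{a\le2H}(a/\varphi(a))^2\ll H$ give
$\sum r(a)^2\ll H^3/\log^4y$. By Cauchy's inequality,
$|\mathcal D|\ge\kappa H$ with $\kappa=\kappa(c)>0$. In particular
$d\le2/\kappa$.

Let $a_0=\max\mathcal D\ge\kappa H$ and $s=\lceil4/\kappa\rceil$. The image $E$
of $\mathcal D$ in $G=d\mathbb Z/a_0\mathbb Z$ has $|\mathcal D|$ elements,
contains $0$ and generates $G$. Suppose that the $s$-fold sumset $sE$ is not
$G$. Its stabilizer $G_0$ is then a proper subgroup, so $|E+G_0|\ge2|G_0|$.
Kneser's theorem \cite{Kne} gives
\[
|sE|\ge s|E+G_0|-(s-1)|G_0|\ge\tfrac12(s+1)|E|>2H\ge|G|,
\]
which is absurd. Hence $sE=G$.

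Put $C=2s$. A multiple of $d$ in $[CH,(C+2)H]$ is therefore the sum of $s$
elements of $\mathcal D$ and at most $(C+2)/\kappa$ copies of $a_0$. We
represent these boundedly many terms one after another. Each has at least
$\log y$ representations $Q-q$, and a prime already used excludes at most one of
them. So the primes can be chosen distinct.
\end{proof}

\section{Superchampion numbers and benefit}\label{Ssuper}

Put $w_1(u)=u$ and $w_j(u)=u^j-u^{j-1}$ for $j\ge2$. Then
$\ell(M)=\sum w_j(p)$, the sum being over the pairs $(p,j)$ with $p^j\mid M$.
For $x\ge5$ set
\[
\rho=x/\log x,\qquad b_j(u)=w_j(u)-\rho\log u.
\]
Let $x_1=x$. For $j\ge2$ let $x_j$ be the zero of $b_j$ in $(1,\infty)$, which
is unique since $w_j(u)/\log u$ increases. For fixed $j$ we have
$x_j\sim(x/j)^{1/j}$. The \emph{superchampion number} of parameter $x$ is
\[
N_x=\prod_{j\ge1}\ \prod_{p\le x_j}p.
\]
Since $w_j(p)$ is nondecreasing in $j$, the conditions $p^j\mid N_x$, $p\le x_j$
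and $b_j(p)\le0$ are equivalent. They imply $p^j\le2w_j(p)\le2x$. Hence
\begin{equation}\label{sizeN}
\log N_x=\theta(x)+(1+o(1))\sqrt{x/2},\qquad
\ell(N_x)=S(x)+O(x^{3/2}/\log x).
\end{equation}

Let $\mathcal S_j(M)$ be the set of primes $p$ such that $p^j$ divides exactly
one of $M$ and $N_x$. The \emph{benefit} of $M$ is
\begin{equation}\label{ben}
\ben_x(M)=\ell(M)-\ell(N_x)-\rho\log\frac M{N_x}
=\sum_{j\ge1}\sum_{p\in\mathcal S_j(M)}|b_j(p)|\ge0.
\end{equation}
It follows that $g(\ell(N_x))=N_x$. By \eqref{landau} we also have
\begin{equation}\label{B}
B_x(n):=\ben_x(g(n))+n-\ell(g(n))
=\min_{\ell(M)\le n}\big(\ben_x(M)+n-\ell(M)\big).
\end{equation}

\begin{definition}\label{defxi}
We put $\xi=\xi(n)=\min\{x\ge5:\ell(N_x)>n\}$.
\end{definition}

This is the parameter used in \cite{DNZ,DNR}. Let $N'$ be the value of $N_x$
just to the left of $\xi$. Since $\log p/\log q$ is irrational for $p\ne q$,
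exactly one pair $(p,j)$ has $b_j(p)=0$ at $x=\xi$. Thus $N_\xi=pN'$,
$\ben_\xi(N')=0$, and
\begin{equation}\label{between}
\ell(N')\le n<\ell(N_\xi)\le\ell(N')+\xi,\qquad N'\le g(n)\le N_\xi\le\xi N'.
\end{equation}
In particular $\xi\sim\log g(n)\sim\sqrt{n\log n}$.

The last two points of the next lemma are essentially due to Nicolas \cite{Nic}.

\begin{lem}\label{Lrough}
As $n\to\infty$:
\begin{enumerate}
\item $B_\xi(n)=o(\xi)$;
\item every prime power dividing $g(n)$ is at most $(1+o(1))\xi$;
\item every prime not dividing $g(n)$ is at least $(1-o(1))\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $x=\xi$ and fix $j\ge2$. Multiply $N'$ successively by the $j+1$ least
primes whose $j$-th power does not divide it. These primes are asymptotic to
$x_j$, so each step adds $(1/j+o(1))\xi$ to $\ell$ and $o(\xi)$ to the benefit.
By \eqref{between}, the final value of $\ell$ exceeds $n$. The last number with
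$\ell\le n$ gives $B_\xi(n)\le(1/j+o(1))\xi$ in \eqref{B}. As $j$ is arbitrary,
1 follows.

If $p^\alpha$ exactly divides $g(n)$, then $\ben_\xi(g(n)/p^\alpha)\ge0$ gives
$b_1(p^\alpha)\le B_\xi(n)$. This proves 2, since $b_1'\ge1/2$ on $[\xi,\infty)$.

If $q\nmid g(n)$, then likewise $-b_1(q^\alpha)\le B_\xi(n)$ for all
$\alpha\ge1$. If $q\le\xi/4$, some $q^\alpha$ lies in $[\sqrt\xi/2,\xi/4]$, and
then $-b_1(q^\alpha)\ge(1/4-o(1))\xi$, contrary to 1. So $q>\xi/4$, and
$-b_1(q)\ge\xi-q-o(\xi)$ proves 3.
\end{proof}

\section{The large prime factors of $g(n)$}\label{Slarge}

Let $k=\omega(g(n))$ and $y=y(n)=p_{k+1}$. Some prime $\le y$ does not divide
$g(n)$, and $p_k\le P$, so Lemma \ref{Lrough} gives $y\sim\xi$. Let
$Q_1,\dots,Q_r$ (with $r\ge0$) be the prime factors of $g(n)$ exceeding $y$.
Exactly $r+1$ primes $q_0,\dots,q_r\le y$ do not divide $g(n)$. All these primes
are asymptotic to $\xi$, and $Q_i^2\nmid g(n)$.

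\begin{definition}
A \emph{$y$-base} is an integer whose prime factors are exactly the primes
$\le y$, those exceeding $y/2$ having exponent $1$. We associate with $n$ the
$y$-base $A(n)$ and the integers $t(n)$, $m(n)$ given by
\[
A(n)=g(n)\frac{q_0\cdots q_r}{Q_1\cdots Q_r},\qquad
t(n)=\ell(A(n))-n,\qquad m(n)=y-t(n).
\]
\end{definition}

\begin{lem}\label{Lup}
Write $A,t,m$ for $A(n),t(n),m(n)$. For $\xi/2\le x\le2\xi$ we have
\begin{equation}\label{m}
\max(0,P-y)\le m\le2B_x(n).
\end{equation}
In particular $m=o(\xi)$. Moreover $\theta(y)=\theta(\xi)+O(\sqrt\xi)$, and
\begin{equation}\label{up}
\log g(n)\le\log\frac At-\frac{(P-y)m}{2y^2}.
\end{equation}
\end{lem}

\begin{proof}
Put $m^-=\sum(y-q_i)$ and $m^+=\sum(Q_i-y)$. Then
$m=m^-+m^++n-\ell(g(n))$, which gives the first inequality in \eqref{m}. Next,
\begin{equation}\label{ratio}
0\le\log\frac{y\,g(n)}A=\sum_{i=1}^r\log\frac{Q_i}y+\sum_{i=0}^r\log\frac y{q_i}
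\le\frac{2m}\xi.
\end{equation}
Since $n-\ell(A/y)=m$, we obtain
\[
B_x(n)\ge B_x(n)-\ben_x(A/y)=m-\rho\log\frac{y\,g(n)}A\ge\frac m2.
\]
Lemma \ref{Lrough} gives
$0\le\log A-\theta(y)\le\psi(2\xi)-\theta(2\xi)\ll\sqrt\xi$. With
\eqref{ratio}, \eqref{between} and \eqref{sizeN}, this proves the estimate for
$\theta(y)$.

Finally let $u=m-m^-\ge m^+\ge P-y$. We have
$\prod(q_i/y)\ge1-m^-/y=(t+u)/y$ and $\sum\log(Q_i/y)\le u/y$. Hence
\[
\log\frac{g(n)}A\le\frac uy-\log(t+u)
=-\log t-\int_t^{t+u}\Big(\frac1v-\frac1y\Big)dv.
\]
The integrand is at least $(y-v)/y^2$, so the integral is at least
$u(m-u/2)/y^2\ge um/(2y^2)$.
\end{proof}

\begin{lem}\label{Llow}
Let $(y,H)$ be $c$-admissible with $y$ large, and let $C,d$ be given by
Lemma \ref{Ladd}. Let $A$ be any $y$-base, $t=\ell(A)-n$ and $m=y-t$. Suppose
that $(C+3)H\le m\le y/2$ and that
\begin{equation}\label{hole}
\big(t+(C+1)H,\ t+(C+2)H\big]\quad\text{contains a prime.}
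\end{equation}
Then
\begin{equation}\label{low}
\log g(n)\ge\log\frac At-\frac{3(C+2)Hm}{y^2}-\frac Cy.
\end{equation}
If $d=2$ and $t$ is odd, the term $C/y$ may be omitted.
\end{lem}

\begin{proof}
Let $q=t+e'$ be a prime as in \eqref{hole}, so that $y/2<q\le y-H$. Let $e$ be
the largest multiple of $d$ not exceeding $e'$, and write $e=\sum(Q_i-q_i)$ by
Lemma \ref{Ladd}. The integer $M=(A/q)\prod(Q_i/q_i)$ satisfies
$\ell(M)=n-(e'-e)\le n$. Therefore
\[
\log g(n)\ge\log M\ge\log\frac At-\frac{e'}t+\frac e{y+H}
\ge\log\frac At-\frac{e'm}{ty}-\frac{eH}{y^2}-\frac{e'-e}y.
\]
Now use $t\ge y/2$, $H\le m$, $e\le e'\le(C+2)H$ and $e'-e<C$. If $d=2$ and $t$
is odd, then $e'$ is even and $e=e'$.
\end{proof}

\section{Asymptotic estimates of $P^+(g(n))$}\label{Sall}

\begin{prop}\label{Pall}
Fix $c>0$ and let $H=H(n)$ satisfy $\sqrt\xi\le H=o(\xi)$. Suppose that every
interval $(u,u+H]\subset[\xi/2,2\xi]$ contains at least $cH/\log\xi$ primes.
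Then $P=\xi+O(H)$.
\end{prop}

\begin{proof}
As $\theta(y)-\theta(\xi)\ll\sqrt\xi\le H$, the hypothesis gives $y-\xi\ll H$.
It also gives $P\ge p_k>y-H$. It remains to bound $P-y$ from above.

The pair $(y,H)$ is $c/2$-admissible; let $C=C(c/2)$. If $m=m(n)<(C+3)H$, we
use \eqref{m}. Otherwise Lemma \ref{Llow} applies to $A(n)$. Comparing
\eqref{up} and \eqref{low}, we get
\[
P-y\le6(C+2)H+2Cy/m\ll H+\xi/H\ll H.\qedhere
\]
\end{proof}

\begin{theorem}\label{T1}
For every regular function $R$, the following are equivalent:
\begin{enumerate}
\item $\theta(x)=x+O(R(x))$;
\item $P^+(g(n))=\log g(n)+O\big(R(\sqrt{n\log n}\,)\big)$;
\item $P^+(g(n))=\sqrt{\Li^{-1}(n)}+O\big(R(\sqrt{n\log n}\,)\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $x=\xi(n)$ or that $n=\ell(N_x)$. In both cases
$x\sim\sqrt{n\log n}$. From \eqref{sizeN}, \eqref{between} and the mean value
theorem for $u\mapsto\Li(u^2)$ we get
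\begin{align}
\log g(n)-x&=\theta(x)-x+O(\sqrt x),\label{c1}\\
\sqrt{\Li^{-1}(n)}-x&=(1+o(1))\frac{\log x}x\big(S(x)-\Li(x^2)\big)+O(\sqrt x).
\label{c2}
\end{align}

Assume 1, and let $H$ be a large constant multiple of $R(\xi)$. Then
$\theta(u+H)-\theta(u)\ge H/2$ for $\xi/2\le u\le2\xi$, so
Proposition \ref{Pall} gives $P=\xi+O(R(\xi))$. Statements 2 and 3 follow from
\eqref{c1}, \eqref{c2} and Lemma \ref{Lpnt}.

Conversely, let $x$ be prime and $n=\ell(N_x)$. Then $g(n)=N_x$ and $P=x$. By
\eqref{c1} and \eqref{c2}, each of 2 and 3 gives one of the estimates of
Lemma \ref{Lpnt} for prime $x$. Hence 1 holds.
\end{proof}

\begin{theorem}\label{T2}
\begin{enumerate}
\item Without any hypothesis, $P^+(g(n))=\xi+O(\xi^{0.525})$.
\item Under RH, $P^+(g(n))=\xi+O(\sqrt\xi\log\xi)$, and \eqref{new} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{Pall} with \eqref{bhp} or \eqref{cra}. Under RH,
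\eqref{MNR} and \eqref{c1} then give
\[
P-\sqrt{\Li^{-1}(n)}=\xi-\theta(\xi)+O(\sqrt\xi\log\xi).
\]
Now \eqref{new} follows from \eqref{sch}, since
$\sqrt\xi\log^2\xi\sim\frac14n^{1/4}(\log n)^{9/4}$.
\end{proof}

\begin{rem}
If $p<p'$ are large consecutive primes and $n=\ell(N_{p'}/p')$, then $P=p$ and
$\xi=p'$. So any bound for $|P-\xi|$ valid for all $n$ is also a bound for the
gaps between primes. We do not determine the maximal order of $|P-\xi|$, and we
turn to its typical order.
\end{rem}

\section{A lemma of Diophantine approximation}\label{Sdio}

From now on $X$ is large, $L=\log X$, and $x\in[X,2X]$. We put
\[
\beta=X^{47/60}L^{3/5},\qquad V_j=\big(\beta X^{1/j-1}/L\big)^{1/2}\quad
(1\le j\le4),\qquad V=V_2V_3V_4.
\]
Thus
\begin{equation}\label{V}
(V_1,V_2,V_3,V_4)=L^{-1/5}\big(X^{47/120},X^{17/120},X^{7/120},X^{2/120}\big),
\qquad\beta V=X.
\end{equation}
Let $\lambda_j=\log x_j/\log x$, so that $\lambda_1=1$ and $w_j(x_j)=x\lambda_j$.

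The reason for these choices is as follows. Changing by $\nu_j$ the number of
primes with $p^j\mid N_x$ changes $\ell$ by about $x\nu_j\lambda_j$, at a cost
$O(\beta)$ in benefit if $\nu_j\ll V_j$. The relation $\beta V=X$ says that
there are just enough triples $(\nu_2,\nu_3,\nu_4)$ to approach every $n$
within $\beta$.

The proof below separates large and small derivatives, as is usual in metric
approximation on curves (cf.\ \cite{BKM}).

\begin{lem}\label{Ldio}
For each $\veps>0$ there is $K\ge1$ with the following property. For large $X$,
for all $x\in[X,2X]$ outside a set of measure at most $\veps X$, and for every
real $\tau$, there are integers $\nu_1,\dots,\nu_4$ with
\[
|\nu_j|\le KV_j\quad(j=2,3,4),\qquad
\Big|\tau-\sum_{j=1}^4\nu_j\lambda_j\Big|\le K/V.
\]
\end{lem}

\begin{proof}
The points $(V\sum\nu_j\lambda_j,\ \nu_2/V_2,\ \nu_3/V_3,\ \nu_4/V_4)$ form a
lattice of covolume $1$. Fix $0<\eta<1$. If the lattice has no nonzero vector of
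supremum norm $\le\eta$, Minkowski's second theorem shows that
$(V\tau,0,0,0)$ is within $2\eta^{-3}$ of a lattice point. If it has one, then
\begin{equation}\label{short}
\|f\|\le\delta:=\eta/V,\qquad f=\nu_2\lambda_2+\nu_3\lambda_3+\nu_4\lambda_4,
\end{equation}
for a nonzero triple with $|\nu_j|\le\eta V_j$. It suffices to prove that this
happens for a proportion $O(\eta^4)+o(1)$ of the values of $x$, with an absolute
implied constant.

\smallskip\noindent\emph{The derivatives of $f$.}
We use the variable $z=1/(\log x-1)\asymp1/L$. It runs over an interval $I$ with
$|I|\asymp L^{-2}$, and $|dz/dx|\asymp|I|/X$. For $j=2,3,4$ put
$v_j=1-j\lambda_j$ and $\alpha_j=\log j$. Taking logarithms in
$w_j(x_j)=x\lambda_j$ gives
\[
v_j=z\Big(\alpha_j-\log(1-v_j)-v_j+\log\big(1-e^{-(1-v_j)(1+1/z)/j}\big)\Big).
\]
The last logarithm, extended by $0$ for $z\le0$, is smooth near $(v_j,z)=(0,0)$
and vanishes to infinite order on $z=0$. Since $v_j\to0$, the implicit function
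theorem shows that $v_j$ is a smooth function of $z$ near $0$. Its Taylor
expansion is
\[
v_j=\alpha_jz+\tfrac12\alpha_j^2z^3+\tfrac13\alpha_j^3z^4+O(z^5).
\]
Hence, as $z\to0$,
\[
v_j'\to\alpha_j,\qquad \frac{v_j''}{3z}\to\alpha_j^2,\qquad
\frac{zv_j'''-v_j''}{4z^2}\to\alpha_j^3.
\]
Let $a=\max(|\nu_2|,|\nu_3|,|\nu_4|)$. On $I$ we have $f^{(i)}\ll a$ for
$1\le i\le4$. The $\alpha_j$ are distinct and nonzero, so we may invert the
Vandermonde systems of sizes $3$, $2$ and $1$. This gives, at every point of $I$,
\begin{align*}
\max(|f'|,|f''|,|f'''|)&\gg a/L^2&&\text{always},\\
\max(|f'|,|f''|)&\gg a/L&&\text{if }a\ge LV_4,\\
|f'|&\gg a&&\text{if }a\ge LV_3.
\end{align*}
In the second line we used $|\nu_4|\le a/L$, and in the third
$|\nu_3|,|\nu_4|\le a/L$.

\smallskip\noindent\emph{The measure for one triple.}
The function $\mathbf 1_{\|u\|\le\delta}-2\delta$ has a primitive bounded by
$\delta$. On an interval $J$ where $f'\ne0$, integration by parts therefore
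bounds the measure of the set \eqref{short} by
\begin{equation}\label{ibp}
2\delta|J|+2\delta\sup_J\frac1{|f'|}+\delta\int_J\frac{|f''|}{f'^2}.
\end{equation}
If $a\ge LV_3$, we take $J=I$ and obtain $O(\delta|I|)$.

Otherwise, cut $I$ into $O(1)$ intervals, on each of which
$|f^{(r)}|\gg a_1:=a/L^2$ for some $r\le3$, with $r\le2$ if $a\ge LV_4$. This is
possible because $f^{(r+1)}\ll a$ and $|I|\ll L^{-2}$. On each interval the
measure is
\begin{equation}\label{meas}
\ll\delta|I|+(\delta/a_1)^{1/r}.
\end{equation}
For $r=1$ this follows from \eqref{ibp}. For $r=2,3$ put
$\gamma=\delta^{1-1/r}a_1^{1/r}$. The set where $|f'|\le\gamma$ has measure
$\ll(\gamma/a_1)^{1/(r-1)}=(\delta/a_1)^{1/r}$. By Rolle's theorem, its
complement consists of $O(1)$ intervals on which $f'$ is monotonic. There
\eqref{ibp} is $\ll\delta|I|+\delta/\gamma$, which proves \eqref{meas}.

\smallskip\noindent\emph{Summation.}
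There are $O(\eta^3V)$ triples, so the terms $\delta|I|$ contribute
$O(\eta^4|I|)$. Each value $a\ge LV_4$ comes from $O(aV_4)$ triples. By
\eqref{V}, the remaining terms contribute
\begin{multline*}
\ll\sum_{a<LV_3}aV_4\Big(\frac{\delta L^2}a\Big)^{1/2}+(LV_4)^3(\delta L^2)^{1/3}\\
\ll L^{O(1)}\big(V_3^{3/2}V_4V^{-1/2}+V_4^3V^{-1/3}\big)
=L^{O(1)}\big(X^{-1/240}+X^{-1/45}\big),
\end{multline*}
which is $o(|I|)$.
\end{proof}

\section{The size of $P^+(g(n))$ for almost all $n$}\label{Styp}

Let $\cn$ be the set of $n$ with $X<\xi(n)\le2X$, that is,
$\ell(N_X)\le n<\ell(N_{2X})$. We have $|\cn|\asymp X^2/L$.

Cut $(X,2X]$ into intervals of equal length $Z\sim X^{1/4}$, called
\emph{blocks}. For $j\ge2$ we have $d\log\rho/d\log x_j\ge1$ and
$x_j\ll\sqrt X$, so $x_j$ moves by less than $1$ when $x$ runs over a block.
Only $O(L)$ indices $j$ have $x_j\ge2$. Hence, for $x,x'$ in the closure of one
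block,
\begin{equation}\label{block}
\ell(N_{x'})-\ell(N_x)=x\big(\pi(x')-\pi(x)\big)+O(XL).
\end{equation}
By the Brun--Titchmarsh inequality, a block contains $\xi(n)$ for $O(XZ/L)$
values of $n$.

\subsection{The number of prime factors}

\begin{prop}\label{Pomega}
Let $\veps>0$. For large $X$ there is $\cn'\subset\cn$ with
$|\cn\setminus\cn'|\le\veps|\cn|$ and with the following properties, in which
the implied constants depend only on $\veps$.
\begin{enumerate}
\item For $n\in\cn'$, we have $m(n)\ll\beta$ and $\omega(g(n))-\pi(\xi)\ll V_2$.
\item For each $k$, the $n\in\cn'$ with $\omega(g(n))=k$ are covered by $O(V)$
intervals of length $\beta$. In particular their number is $O(X)$.
\item For fixed $\eta>0$ and large $X$, only $O(\eta|\cn|)$ integers $n\in\cn'$
satisfy $|\omega(g(n))-\pi(\xi)|\le\eta V_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $K$ from Lemma \ref{Ldio}, applied with a small absolute multiple of
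$\veps$. Put $h_j=K'V_jL$, with $K'$ large in terms of $K$. Call $x$ \emph{good}
if:
\begin{enumerate}
\item[(a)] the conclusion of Lemma \ref{Ldio} holds;
\item[(b)] for $1\le j\le4$, each of $(x_j-h_j,x_j]$ and $(x_j,x_j+h_j]$
contains at least $KV_j$ primes;
\item[(c)] $|b_j(p)|>\beta L$ for all $j\ge5$ and all $p$.
\end{enumerate}
By \eqref{V}, $h_j/x_j^{1/16}\to\infty$ and $h_j=o(x_j)$ for $j\le4$. Also
$dx_j/dx\asymp x_j/x$. So by Lemma \ref{Ljia}, (b) fails on a set of measure
$o(X)$. A pair violating (c) has $p^j\ll X$, and there are $O(X^{1/5})$ such
pairs. Each excludes a set of measure $O(\beta L^2)$, because
$|\partial b_j(p)/\partial x|\gg1/L$. The total is $X^{59/60}L^{O(1)}=o(X)$.

Keep the blocks which contain a good point and at least $X^{1/5}$ primes, and
choose a good point in each. Let $\cn'$ be the set of $n$ such that $\xi(n)$
lies in a kept block. By \eqref{block}, $|\cn\setminus\cn'|\le\veps|\cn|$. Now
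let $n\in\cn'$, and let $x$ be the point chosen in the block of $\xi(n)$.

\smallskip\noindent\emph{The benefit.}
Given integers with $|\nu_j|\le KV_j$ for $1\le j\le4$, we modify $N_x$ as
follows. If $\nu_j\ge0$, we multiply by the $\nu_j$ first primes exceeding $x_j$.
Otherwise we divide by the $|\nu_j|$ last primes not exceeding $x_j$. Call the
result $M$. By (b), each of these primes changes its exponent between $j-1$ and
$j$, and both $b_j(p)$ and $w_j(p)-x\lambda_j$ are $O(X^{1-1/j}h_j)$. Since
$V_jX^{1-1/j}h_j\ll\beta$, there is a constant $C_1$ with
\[
\ben_x(M)\le C_1\beta,\qquad
\Big|\ell(M)-\ell(N_x)-x\sum\nu_j\lambda_j\Big|\le C_1\beta.
\]
Choose the $\nu_j$ by (a), with $x\tau=n-\ell(N_x)-(C_1+2K)\beta$. This is
allowed, as $\nu_1\ll Z+V_2=o(V_1)$. Since $xK/V\le2K\beta$, we get
$0\le n-\ell(M)\ll\beta$. By \eqref{B} and \eqref{m},
\begin{equation}\label{Bsmall}
B_x(n)\ll\beta\qquad\text{and}\qquad m(n)\ll\beta.
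\end{equation}

\smallskip\noindent\emph{The factorization.}
Write $\mathcal S_j=\mathcal S_j(g(n))$. By \eqref{ben}, \eqref{Bsmall} and (c),
$\mathcal S_j$ is empty for $j\ge5$. Let $j\le4$. The function $-b_j$ is concave,
and it is $\gg X/L$ at $2$ and at $x_j/2$. So
$\mathcal S_j\subset(x_j/2,\infty)$. On this half-line,
$b_j'=(1+O(1/L))w_j'\gg X^{1-1/j}$. Therefore
\[
\sum_{p\in\mathcal S_j}|w_j(p)-x\lambda_j|\ll\beta,\qquad
\sum_{p\in\mathcal S_j}|p-x_j|\ll V_j^2L.
\]
The second bound shows that $O(V_j)$ elements of $\mathcal S_j$ have
$|p-x_j|>V_jL$. By the Brun--Titchmarsh inequality, there are $O(V_j)$ others.
The integers $\nu_j(n)=\#\{p:p^j\mid g(n)\}-\pi(x_j)$ thus satisfy
\begin{equation}\label{cover}
\nu_j(n)\ll V_j,\qquad n=\ell(N_x)+x\sum_{j=1}^4\nu_j(n)\lambda_j+O(\beta).
\end{equation}
Comparing with \eqref{between} and \eqref{block} for $x'=\xi$, we find
\begin{equation}\label{nu2}
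\omega(g(n))-\pi(\xi)=-\lambda_2\nu_2(n)+O(V_3).
\end{equation}
This completes the proof of 1.

\smallskip\noindent\emph{Counting.}
Fix $k=\omega(g(n))$. Since $V_2=o(X^{1/5})$, point 1 leaves at most two kept
blocks for $\xi(n)$. For each of them $\nu_1(n)=k-\pi(x)$ is determined, and
there are $O(V)$ triples $(\nu_2(n),\nu_3(n),\nu_4(n))$. So \eqref{cover} proves
2. Under the condition in 3, \eqref{nu2} and $\lambda_2\to1/2$ give
$|\nu_2(n)|\le3\eta V_2$. This leaves $O(\eta V\beta)=O(\eta X)$ integers $n$
for each of the $O(X/L)$ values of $k$.
\end{proof}

\subsection{The largest prime factor}

\begin{prop}\label{PPy}
For all but $o(|\cn|)$ integers $n\in\cn'$, we have $P=y(n)+O(X^{1/14})$.
\end{prop}

\begin{proof}
Let $H=\lfloor X^{1/14}\rfloor$ and $C=C(c_0/2)$. We use Lemma \ref{Ljia} and
the theorem of Koukoulopoulos. For all but $O(X/L^3)$ integers $y\in[X/2,3X]$,
the pair $(y,H)$ is $c_0/2$-admissible, and both $I^-$ and $I^+$ contain
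$\gg H/L$ primes in each reduced class to each modulus $\le C$. For such $y$
there are $\gg H^2/L^2$ pairs with $q\equiv-1$ and $Q\equiv1\pmod d$, so point 2
of Lemma \ref{Ladd} forces $d=2$. By Proposition \ref{Pomega}, the other values
of $y$ account for $O(X^2/L^3)$ integers $n$, which we discard. For the rest,
$P\ge p_k>y-H$.

The integer $\ell(A(n))-\ell(g(n))=\sum q_i-\sum Q_i$ is odd. So if $t(n)$ is
even, then $\ell(g(n))<n$, whence $g(n-1)=g(n)$ and $t(n-1)$ is odd. In that
case we replace $n$ by $n-1$. This map is at most two-to-one, and it preserves
$P$, $y$, the bound $m\ll\beta$ and point 2 of Proposition \ref{Pomega}. It
suffices to count the exceptions in its image $\cn^*$.

Let $\mathcal E$ be the set of positive integers $t\le3X$ for which \eqref{hole}
fails. By Lemma \ref{Ljia}, $|\mathcal E|\ll X/L^3$. The difficulty is that
$t(n)$ could fall in $\mathcal E$ very often. We avoid it by changing the base.

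If $m(n)<2(C+3)H$, then \eqref{m} suffices. Otherwise $T\le m(n)<2T$ for one of
$O(L)$ numbers $T=2^i(C+3)H\ll\beta$ with $i\ge1$. Fix $T$, $y$, an interval $U$
of length $T/2$, and a parity. Let $\mathcal M$ be the set of $n\in\cn^*\cap U$
of that parity with $y(n)=y$ and $T\le m(n)<2T$.

For $n\in\mathcal M$, choose $\tilde A_n$ among the bases $A(n')$,
$n'\in\mathcal M$, so as to minimize $(\ell(A)-n)/A$. Put
$\tilde t_n=\ell(\tilde A_n)-n$. Then $\tilde t_n$ is odd, and
$T/2\le y-\tilde t_n\le3T$. The quotient $\tilde t_n/\tilde A_n$ is a minimum of
affine functions of $n$ with slopes $-1/A$. So it is strictly decreasing and
concave in $n$, and by concavity $\tilde A_n$ is nonincreasing. Their product
$\tilde t_n$ is therefore strictly decreasing on $\mathcal M$.

If $\tilde t_n\notin\mathcal E$, Lemma \ref{Llow} and the choice of $\tilde A_n$
give
\[
\log g(n)\ge\log\frac{\tilde A_n}{\tilde t_n}-\frac{9(C+2)HT}{y^2}
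\ge\log\frac{A(n)}{t(n)}-\frac{9(C+2)HT}{y^2}.
\]
By \eqref{up}, $P-y\le18(C+2)H$. As $n\mapsto\tilde t_n$ is injective, this
bound fails for at most $|\mathcal E\cap[y-3T,y]|$ elements of $\mathcal M$.

For given $T$ and $y$, point 2 of Proposition \ref{Pomega} shows that
$O(V\beta/T)=O(X/T)$ intervals $U$ suffice. The number of exceptions is thus
\[
\ll\sum_T\frac XT\sum_y|\mathcal E\cap[y-3T,y]|\ll LX|\mathcal E|\ll X^2/L^2.
\qedhere
\]
\end{proof}

\begin{theorem}\label{T3}
Without any hypothesis, for every $\veps>0$ there are constants $0<a<b$ such
that the integers $n$ satisfying
\[
a\le\frac{|P^+(g(n))-\xi(n)|}{n^{17/240}(\log n)^{209/240}}\le b
\]
have lower density at least $1-\veps$. In particular,
$|P^+(g(n))-\xi(n)|=n^{17/240+o(1)}$ for almost all $n$.
\end{theorem}

\begin{proof}
For $n\in\cn$ we have $X\asymp\sqrt{n\log n}$, so
\[
W:=V_2L=X^{17/120}L^{4/5}\asymp n^{17/240}(\log n)^{209/240}.
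\]
Since $X^{1/14}=o(W)$, Proposition \ref{PPy} allows us to replace $P$ by
$y=y(n)$ on $\cn'$. Recall that $\pi(y)=\omega(g(n))+1$.

By Proposition \ref{Pomega}, $|\pi(y)-\pi(\xi)|\le C_2V_2$ on $\cn'$, for some
constant $C_2$. Let $C_3$ be large enough. By Lemma \ref{Ljia}, both
$(y-C_3W,y]$ and $(y,y+C_3W]$ contain more than $C_2V_2$ primes, except for
$O(X/L^3)$ values of $y$. These values account for $O(X^2/L^3)$ elements of
$\cn'$. For the others, $|y-\xi|\le C_3W$.

If $|y-\xi|\le\eta W$ with $\eta>0$ fixed, the Brun--Titchmarsh inequality gives
$\omega(g(n))-\pi(\xi)\ll\eta V_2$. By point 3 of Proposition \ref{Pomega}, this
occurs for at most $\veps|\cn|$ elements of $\cn'$ if $\eta$ is small enough.

Hence $\eta W/2\le|P-\xi|\le2C_3W$ for all but $3\veps|\cn|$ elements of $\cn$.
Summing over the powers of two $X$ and renaming $\veps$ completes the proof.
\end{proof}

\section{Comparison of $P^+(g(n))$ and $\log g(n)$}\label{Scomp}

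Put $\Delta(x)=(x-\psi(x))/\sqrt x$. Under RH, $\Delta$ has a limiting
distribution $\mu$ with respect to $dx/x$. It has mean $0$, and its support is
unbounded above and below (Wintner \cite{Win}; cf.\ also \cite{RS}).

\begin{theorem}\label{T4}
\begin{enumerate}
\item Without any hypothesis, for almost all $n$,
\[
\log g(n)=\theta(P)+\big(1/\sqrt2+o(1)\big)\sqrt P.
\]
\item Under RH, the sequence $\big(P^+(g(n))-\log g(n)\big)/(n\log n)^{1/4}$ has
a limiting logarithmic distribution, namely $\mu$ translated by $1-1/\sqrt2$. In
particular, each of the inequalities $P^+(g(n))>\log g(n)$ and
$P^+(g(n))<\log g(n)$ holds on a set of positive lower logarithmic density.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{T3}, $|P-\xi|\le\xi^{1/7}$ for almost all $n$. Point 1 then
follows from \eqref{sizeN} and \eqref{between}. Since
$\psi(\xi)-\theta(\xi)\sim\sqrt\xi$, we also have, for almost all $n$,
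\[
(P-\log g(n))/\sqrt\xi=\Delta(\xi)+1-1/\sqrt2+o(1).
\]
As $\sqrt\xi\sim(n\log n)^{1/4}$, it remains to show that $\Delta(\xi(n))$ has
logarithmic distribution $\mu$.

On a block $J$, the function $\Delta$ varies by $o(1)$. Put
$\theta(J)=\sum_{p\in J}\log p$ and let $x\in J$. By \eqref{block} and
$n\sim\xi^2/(2\log\xi)$,
\[
\sum_{\xi(n)\in J}\frac1n=(2+o(1))\frac{\theta(J)}x+O(L^2/X).
\]
With $h=X^{1/5}$, the integral of $\theta(u+h)-\theta(u)-h$ over $J$ is
$h(\theta(J)-Z)+O(h^2L)$. So \eqref{hux} gives $\sum_J|\theta(J)-Z|=o(X)$.
Hence, for every bounded Lipschitz function $F$,
\[
\sum_{n\in\cn}\frac{F(\Delta(\xi(n)))}n
=2\int_X^{2X}F(\Delta(x))\frac{dx}x+o(1).
\]
We sum over the powers of two $X$ and use $\log n\sim2\log\xi(n)$.
\end{proof}

The positive mean $1-1/\sqrt2=0.2928\ldots$ is consistent with the excess of
positive values observed numerically in \cite[\S10]{DN}.

\end{document}
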